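\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Asq}{\mathcal{A}^{\square}}
\newcommand{\iGL}{\mathit{GL}}
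\newcommand{\tG}{\widetilde{G}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\tPi}{\widetilde{\Pi}}

\begin{document}
\title{Local Jacquet--Langlands correspondences\\ for metaplectic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible genuine representations of the Kazhdan--Patterson covers of all inner forms $\iGL_m(D)$ of $\iGL_n$ over a $p$-adic field, in terms of representations of the linear group. The degree $N$ of the cover and the prime $p$ are arbitrary. On the discrete series the correspondence is characterized by a character relation, and its image depends on the Hasse invariant of $D$. It follows that the covers of $\iGL_m(D)$ and of $\iGL_n$ are related by a Jacquet--Langlands correspondence if and only if $\gcd(N,n)$ divides $m$.
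\end{abstract}

\section*{Introduction}
Let $K$ be a finite extension of $\mathbb{Q}_p$, and let $D$ be a central division algebra over $K$ of degree $r$ and Hasse invariant $j/r$. We put $G=\iGL_m(D)$ and $n=mr$. The local Jacquet--Langlands correspondence (LJLC) is a bijection between the discrete series of $G$ and of $\iGL_n(K)$ which preserves characters up to the sign $(-1)^{n-m}$ \cite{DKV}. The values of the characters at elliptic elements already determine it. For example, Imai and Tsushima \cite{IT} describe it for simple supercuspidal representations by computing such values.

Assume that $K$ contains the group $\mu_N$ of all $N$-th roots of unity. Then one can ask for the same theory for the $N$-fold covers of Kazhdan--Patterson \cite{KP}. If $D=K$, the genuine discrete series of the cover are related to those discrete series of $\iGL_n(K)$ whose central characters are trivial on $\mu_N$. This metaplectic correspondence is studied in \cite{Fl} for $n=2$, and in \cite{KP2}, \cite{FK}, \cite{Me} and \cite{Zo} for general $n$. For general $D$, the covers need not come from extensions by $K_2$, and one uses the \'etale covers of \cite{De} and \cite{Zh}. Shi and Zhao \cite{SZ} show that the obstruction for an $L$-parameter to come from a genuine representation varies with the inner form. They expect the parameters missing for one form to appear on another, and they prove this for tori. Depth zero supercuspidal packets of tame covers are treated in \cite{LZ}.

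In this paper, we establish the correspondence for every $D$, $N$ and $p$. Let $\tG$ be an $N$-fold Kazhdan--Patterson cover of $G$, and let $\epsilon$ be the faithful character by which $\mu_N$ acts on genuine representations. There is a central subgroup $\tZ_0\subset\tG$ lying over a subgroup of finite index in $K^\times$. If $g\in G$ is central or $g^N$ is regular, then $g^N$ has a canonical lift $g^*\in\tG$. We write $\Delta$ for the square root of the absolute value of the Weyl discriminant.

\begin{theorem*}
There are an invariant $\kappa\in\bZ/N\bZ$ of $\tG$, satisfying
\[
 \kappa\equiv j \pmod{\gcd(N,r)},
\]
and an explicit constant $b>0$ with the following properties.
\begin{enumerate}
\item Consider the pairs $(\pi,\tom)$, where $\pi$ is a discrete series representation of $G$ whose central character $\omega$ equals $\epsilon^{m\kappa}$ on $\mu_N$, and $\tom$ is one of the finitely many genuine characters of $\tZ_0$ with $\tom(y^*)=\omega(y)$ for $y\in K^\times$. These pairs are in bijection with the genuine discrete series representations $\tpi$ of $\tG$. The bijection is characterized by the conditions that $\tZ_0$ acts on $\tpi$ by $\tom$ and that
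\[
 \Delta(g^N)\,\Theta_{\tpi}(g^*)=b\,\Delta(g)\,\Theta_\pi(g)
\]
whenever $g^N$ is elliptic regular.
\item Representations of $\tG$ induced from genuine discrete series are irreducible, and the bijection extends to all irreducible genuine representations.
\item The discrete series of $\tG$ and of the corresponding cover of $\iGL_n(K)$ are matched by a Jacquet--Langlands character relation on elliptic elements, up to a character twist, if and only if $\gcd(N,n)$ divides $m$.
\end{enumerate}
\end{theorem*}

The precise statements are Proposition \ref{kappa}, Theorems \ref{main} and \ref{all}, and Corollary \ref{JL}. Thus the LJLC can fail for covers, and the theorem says what replaces it. For example, the double cover of the multiplicative group of a quaternion division algebra corresponds to the discrete series of $\iGL_2(K)$ with $\omega(-1)=-1$. These are exactly the ones missed by the double cover of $\iGL_2(K)$.

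Several ideas of the proof come from earlier work. The lift $g^*$, and the reduction of the fundamental lemma for the unit to the one for automorphic induction, are taken from \cite{KP2} and \cite{FK}. Separating representations by regular Iwahori functions goes back to \cite{FK} and \cite{La}, and the use of Casselman's criterion to \cite{DKV}. We use the trace formula only to show that a certain matrix of elliptic inner products has non-negative entries, up to a scalar in each row. Orthogonality then gives the bijection. So we need neither the fundamental lemma for the whole spherical Hecke algebra nor any multiplicity one theorem for covers.

In Section \ref{Cover}, we define the covers and compute $\kappa$. In Section \ref{Char}, we write down the expected characters and study them. In Section \ref{Trans}, we prove the transfer of orbital integrals. In Section \ref{Glob}, we deduce the positivity from the trace formula. In Section \ref{Disc}, we prove the correspondence for the discrete series. In Section \ref{Des}, we extend it to all irreducible representations and describe the LJLC.

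\section*{Notation}
Let $|\cdot|$ be the normalized absolute value of $K$. For an abelian group $X$, let $X^N$ be the subgroup of $N$-th powers. For a finite extension $E$ of $K$, we put
\[
 (x,y)_E=\mathrm{rec}_E(y)(x^{1/N})/x^{1/N},\qquad \{x,y\}_E=(x,y)_E^{N(N-1)/2},
\]
where $\mathrm{rec}_E$ sends uniformizers to arithmetic Frobenius elements. The second symbol is trivial for odd $N$, and is the quadratic Hilbert symbol for even $N$. For an \'etale $K$-algebra $E$, we take the product over its factors. We have $(x,y)_E=(\Nr_{E/K}x,y)_K$ for $y\in K^\times$.

Let $\tG\to G$ be a central extension by $\mu_N$. We write $\widetilde{H}$ for the preimage of $H\subset G$ and $\tilde g$ for any lift of $g$. The elements $\tilde g^N$ and $[g,h]=\tilde g\tilde h\tilde g^{-1}\tilde h^{-1}$ do not depend on the lifts. Parabolic induction and Jacquet modules are normalized. Discrete series representations are unitary.

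\section{Metaplectic cover}\label{Cover}
In this section, we define the covers and the lift $g^*$. In order to include Levi subgroups, we work until Section \ref{Des} with a product $A=A_1\times\dots\times A_k$ of central simple $K$-algebras of degrees $n_1,\dots,n_k$. We put $G=A^\times$ and $n=\sum n_i$. Let $Z=(K^\times)^k$ be the center of $G$, in which $K^\times$ is embedded diagonally. Let $\nu_i(g)$ be the reduced norm of the $i$-th component of $g$, and put $\Nrd=\prod\nu_i$. We fix $c\in\bZ$ and put
\[
 d=\gcd\bigl(N,(2c+1)n-1\bigr),\qquad Z_0=(K^\times)^{N/d}Z^N .
\]
Note that $d$ is prime to $n$.

Let $F$ be $K$ or a totally imaginary number field containing $\mu_N$, and let $\mathbf{G}$ be the unit group of such an algebra over $F$. The cohomology of $B\mathbf{G}_{\overline F}$ is a polynomial ring in Chern classes, and $F$ has cohomological dimension $2$. Hence the Hochschild--Serre spectral sequence gives an exact sequence
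\begin{equation}\label{HS}
 0\to \Br(F)[N]^{\oplus k}\to H^4_e(B\mathbf{G},\mu_N^{\otimes2})\to H^4(B\mathbf{G}_{\overline F},\mu_N^{\otimes2})\to0,
\end{equation}
where $H_e^4$ is the cohomology relative to the base point. A class in $H^4_e$ is \emph{of Kazhdan--Patterson type} if it maps to $c\,c_1^2+c_2$, where $c_1$ and $c_2$ are the Chern classes of $\mathbf{G}_{\overline F}\subset\iGL_n$.

For $F=K$, a class in $H^4_e$ defines a topological central extension of $\mathbf{G}(K)$ by $\mu_N$, additively in the class and functorially in the group (\cite{De}, \cite[\S2.1]{Zh}). For a number field $F$, the local extensions are split over $\mathbf{G}(\mathcal{O}_v)$ for almost all $v$, and the resulting extension of $\mathbf{G}(\bA_F)$ is split over $\mathbf{G}(F)$ \cite[\S2.2]{Zh}.

\begin{definition}
A \emph{Kazhdan--Patterson cover} of $G$ is the extension defined by a class of Kazhdan--Patterson type.
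\end{definition}

Such covers exist by \eqref{HS}, and they restrict to such covers of Levi subgroups, with the same $c$, $n$ and $d$. The covers of $\iGL_n(K)$ in \cite{KP} are examples, since they come from extensions by $K_2$ with this quadratic form. We choose the sign of the identification of the kernel with $\mu_N$ so that these are the covers defined by our Hilbert symbol. We fix a Kazhdan--Patterson cover $\tG$.

Let $T=E^\times$ be a maximal torus of $G$. Then
\begin{equation}\label{comm}
 [t,t']=(\Nrd t,\Nrd t')_K^{2c+1}\,(t,t')_E^{-1}\qquad\text{for } t,t'\in T.
\end{equation}
Indeed, $T$ is also a maximal torus of $\iGL_n(K)$, where this formula is \cite[Proposition 0.1.5]{KP}. The two classes on $BT$ differ by a class with trivial quadratic form, and such a class defines a commutative extension (cf.~\cite[\S2]{SZ}). By \eqref{comm}, the group $\tZ_0$ is central in $\tG$.

\begin{lemma}\label{good}
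Let $F$ be a field containing $\mu_N$, let $E$ be an \'etale $F$-algebra of degree $n$, and put $T=E^\times$. Then
\begin{gather*}
 \{t\in T\mid \Nr_{E/F}(t)^{2c+1}t^{-1}\in T^N\}=(F^\times)^{N/d}T^N,\\
 (F^\times)^{N/d}\cap T^N=(F^\times)^N .
\end{gather*}
\end{lemma}
\begin{proof}
The kernel $C$ of $F^\times/(F^\times)^N\to T/T^N$ is killed by $n$, as we see by taking norms. The $d$-torsion of $F^\times/(F^\times)^N$ is $(F^\times)^{N/d}/(F^\times)^N$. This gives the second equality and one inclusion in the first. An element of the left side of the first equality is congruent modulo $T^N$ to some $z\in F^\times/(F^\times)^N$ with $z^{(2c+1)n-1}\in C$. For a prime $\ell$, the $\ell$-primary part of $z$ lies in $C$ if $\ell\mid n$, and is killed by $d$ if $\ell\nmid n$.
\end{proof}

By \eqref{comm} and Lemma \ref{good}, an element of $T$ commutes with $\widetilde T$ if and only if it lies in $Z_0T^N$. If $T$ is elliptic, its $N$-torsion lies in $Z$, and so
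\begin{equation}\label{bij}
 T/Z\to Z_0T^N/Z_0;\quad g\mapsto g^N
\end{equation}
is bijective. We also note:
\begin{equation}\label{cpt}
 \text{if $Z_0g^N$ contains a compact element, then so does $Zg$.}
\end{equation}
Indeed, if $z(yg)^N$ is compact with $z\in(K^\times)^{N/d}$ and $y\in Z$, then $N$ divides $n\,\mathrm{val}(z)$, and hence divides $\mathrm{val}(z)$.

We say that $g\in G$ is \emph{$N$-regular} if $g^N$ is regular semisimple. For such $g$, let $\mathcal{E}_i$ be the \'etale $K$-algebra attached to the Galois set of unordered pairs $\{\alpha,\beta\}$ of distinct eigenvalues of the $i$-th component of $g$. Let $S_i,P_i\in\mathcal{E}_i$ be the elements given by $\alpha+\beta$ and $\alpha\beta$. We put $u(g)=1$ for odd $N$, and
\[
 u(g)=\prod_i\{S_i,-P_i\}_{\mathcal{E}_i}\prod_{i<i'}\{\nu_i(g),\nu_{i'}(g)\}_K
\]
for even $N$, in which case $S_i$ is invertible. We define $g^*=u(g)\,\tilde g^N$. The map $g\mapsto g^*$ commutes with conjugation. For $y=(y_i)\in Z$, we put
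\[
 y^*=\tilde y^N\prod_i\{y_i,-1\}_K^{n_i(n_i-1)/2}\prod_{i<i'}\{y_i,y_{i'}\}_K^{n_in_{i'}}.
\]

\begin{lemma}\label{star}
\begin{enumerate}
\item If an $N$-regular element $g$ lies in a Levi subgroup $M$, then $g^*$ is the same for $M$ and for $G$.
\item We have $(yg)^*=y^*g^*$ for $y\in Z$ and $N$-regular $g$.
\end{enumerate}
In particular, $y\mapsto y^*$ is a homomorphism, and it is compatible with the inclusion of $Z$ in the center $Z_M$ of $M$.
\end{lemma}
\begin{proof}
We may assume that $N$ is even. The Steinberg relation gives $\{\alpha+\beta,-\alpha\beta\}=\{\alpha,\beta\}$. For \'etale algebras $E,E'$ and $\alpha\in E^\times$, $\beta\in E'^\times$, we have $\{\alpha,\beta\}_{E\otimes E'}=\{\Nr\alpha,\Nr\beta\}_K$. Applying this to pairs of eigenvalues from different blocks of $M$, we get the first claim.

Write $\nu_i=\nu_i(g)$. The norm of $-P_i$ is $(-1)^{n_i(n_i-1)/2}\nu_i^{n_i-1}$. Hence
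\[
 \frac{u(yg)}{u(g)}=\frac{y^*}{\tilde y^N}\prod_i\{y_i,\nu_i\}_K^{n_i-1}\prod_{i\ne i'}\{y_i^{n_i},\nu_{i'}\}_K .
\]
By \eqref{comm}, the last two products together equal $[g,y]^{N(N-1)/2}$. Since $(\tilde y\tilde g)^N=\tilde y^N\tilde g^N[g,y]^{N(N-1)/2}$, the second claim follows.
\end{proof}

Suppose that $G=\iGL_m(D)$. For $\zeta\in\mu_N$, the element $y=\mathrm{diag}(\zeta,1,\dots,1)$ is central in $(D^\times)^m$, and $y^*$ lies in the kernel $\mu_N$ of the cover. We define $\kappa\in\bZ/N\bZ$ by $y^*=\zeta^\kappa$. Conjugating by permutations, we obtain
\begin{equation}\label{zeta}
 (\zeta_1,\dots,\zeta_l)^*=\prod_i\zeta_i^{m_i\kappa}
\end{equation}
for the $N$-torsion elements of the center of a Levi subgroup $\prod_{i=1}^l\iGL_{m_i}(D)$.

\begin{proposition}\label{kappa}
If $D$ has degree $r$ and Hasse invariant $j/r$, then $\kappa\equiv j$ modulo $\gcd(N,r)$.
\end{proposition}
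\begin{proof}
We may assume that $m=1$. Put $e=\gcd(N,r)$, and let $\zeta\in K^\times$ have order $e$. The algebra $D$ contains the unramified extension $K_r$ of degree $r$, and an element $h$ which acts on $K_r$ as the Frobenius and whose reduced norm has valuation $j$. By Hilbert's Theorem 90, there is $\theta\in K_r^\times$ with $h\theta h^{-1}=\zeta\theta$. Then $\theta^e\in K^\times$, and \eqref{comm} gives
\[
 [h,\theta^N]=(\Nrd h,\theta^N)_K^{(2c+1)r-1}=\zeta^j .
\]
On the other hand,
\[
 h\tilde\theta^Nh^{-1}=(\tilde\zeta\tilde\theta)^N=\tilde\zeta^N\tilde\theta^N\{\zeta,\Nrd\theta\}_K^{r+1}.
\]
Therefore $\zeta^*=\zeta^j\{\zeta,\Nrd\theta\}_K^{r+1}\{\zeta,-1\}_K^{r(r-1)/2}$, and it remains to see that the sign is trivial.

If $e$ is odd, then $\zeta$ is a square. Let $e$ be even. Then $\Nrd\theta=(-\theta^e)^{r/e}$, and $\{\zeta,\theta^e\}_K=1$ because $K(\theta^{e/2})$ is unramified. So the sign is $\{\zeta,-1\}_K^{r/e+r/2}$. If $4\mid e$, then $-1$ is a square. Otherwise the exponent is even.
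\end{proof}

\section{Formula for character}\label{Char}
In this section, we attach a class function on $\tG$ to each character of $G$, and evaluate it on some Hecke operators.

We fix a unitary genuine character $\tom$ of $\tZ_0$ and put $\omega(y)=\tom(y^*)$ for $y\in Z$. Until Section \ref{Des}, all representations and class functions of $\tG$ and $G$ transform by $\tom$ and $\omega$. Let $\Asq(\tG)$ and $\Asq(G)$ be the corresponding sets of discrete series. Let $\cH(\tG)$ and $\cH(G)$ be the spaces of locally constant functions, compactly supported modulo the center, which transform by $\tom^{-1}$ and $\omega^{-1}$. We fix a Haar measure on $G/Z$ and give $G/Z_0$ the measure which pushes forward to it, and likewise for tori.

For regular $\gamma$ with centralizer $T$ in $G$, we put
\[
 \Delta(\gamma)=|\det(1-\Ad\gamma\mid\Lie G/\Lie T)|^{1/2},\quad I(\gamma,f)=\Delta(\gamma)\int_{T\backslash G}f(x^{-1}\gamma x)\,dx .
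\]
On $\tG$, we use this definition of $I$ when $\gamma$ commutes with $\widetilde T$, and put $I(\gamma,f)=0$ otherwise. Let $L^2_{\mathrm{ell}}(G)$ and $L^2_{\mathrm{ell}}(\tG)$ be the Hilbert spaces of class functions on the elliptic regular sets, with
\[
 \langle\Theta,\Theta'\rangle=\sum_T|W_T|^{-1}\vol(T/Z_0)^{-1}\int_{T/Z_0}\Delta^2\,\Theta\,\overline{\Theta'} .
\]
Here $T$ runs over the classes of elliptic maximal tori, and $W_T=N_G(T)/T$. The characters of $\Asq(G)$ form an orthonormal basis of $L^2_{\mathrm{ell}}(G)$ by \cite{DKV}.

We use the harmonic analysis on covers developed in \cite{Li2} and \cite{Li4}, including the local integrability of characters. We need the following consequences of the Plancherel formula, the trace Paley--Wiener theorem and the local trace formula (cf.~\cite{Ar} for linear groups).
\begin{enumerate}
\item[(H1)] The characters of $\Asq(\tG)$ are orthonormal. Only finitely many members of $\Asq(\tG)$ have non-zero vectors fixed by a given compact open subgroup.
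\item[(H2)] Each $\tpi\in\Asq(\tG)$ has a pseudo-coefficient $\tf_{\tpi}\in\cH(\tG)$. Its trace is $1$ on $\tpi$ and $0$ on the other irreducible tempered representations, and $\tf_{\tpi}(1)$ is the formal degree $\deg\tpi$. Its non-elliptic regular orbital integrals vanish, and $\int_{G/Z}\tf_{\tpi}(x^{-1}\gamma x)\,dx=\overline{\Theta_{\tpi}(\gamma)}$ for elliptic regular $\gamma$.
\item[(H3)] Let $\tilde\sigma$ be a discrete series representation of a Levi subgroup $\widetilde M$. The commuting algebra of $\Ind\tilde\sigma$ is spanned by the normalized intertwining operators attached to the stabilizer of $\tilde\sigma$ in $N_G(M)/M$, and these are multiplicative up to scalars. If $M$ is maximal and $\Ind\tilde\sigma$ is reducible, then the characters of its constituents do not vanish on the elliptic set.
\end{enumerate}

We put
\[
 b=N^kd^{-1}|N|^{-n/2}|d|^{1/2}.
\]
For a class function $\Theta$ on the regular set of $G$, we define a class function $\Theta^\sharp$ on the regular set of $\tG$ by
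\begin{equation}\label{sharp}
 \Delta(\gamma)\Theta^\sharp(\gamma)=b\sum_g\tom(z_g)\,\Delta(g)\Theta(g)\qquad(\gamma\in\widetilde T).
\end{equation}
The sum is over the finitely many $g\in T/Z$ such that $\gamma=z_gg^*$ with $z_g\in\tZ_0$. Its terms are well defined by Lemma \ref{star}. For an irreducible representation $\pi$ of $G$, we put
\[
 \Lambda_\pi(\tf)=\int_{G/Z_0}\Theta_\pi^\sharp\,\tf\qquad(\tf\in\cH(\tG)).
\]
The integral converges because $\Delta\Theta_\pi$ is locally bounded.

\begin{lemma}\label{isom}
The map $\Theta\mapsto\Theta^\sharp$ is a unitary isomorphism $L^2_{\mathrm{ell}}(G)\to L^2_{\mathrm{ell}}(\tG)$.
\end{lemma}
\begin{proof}
Let $T$ be elliptic. A genuine class function on $\widetilde T$ is supported over $Z_0T^N$. By \eqref{bij}, the formula \eqref{sharp} becomes $\Delta(g^N)\Theta^\sharp(g^*)=b\,\Delta(g)\Theta(g)$, and the map is bijective. We have $[T:T^N]=N^{2k}|N|^{-n}$, and $[Z_0T^N:T^N]=d^2|d|^{-1}$ by Lemma \ref{good}. Hence $[T:Z_0T^N]=b^2$, and the map is an isometry.
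\end{proof}

\begin{definition}
We say that $f\in\cH(G)$ is a \emph{transfer} of $\tf\in\cH(\tG)$ if $I(g,f)=I(g^*,\tf)$ for all $N$-regular $g$.
\end{definition}

The Jacobian of the $N$-th power map $T/Z\to T/Z_0$ is a constant independent of $T$. So the Weyl integration formula gives a constant $b'>0$ such that
\begin{equation}\label{adj}
 \Lambda_\pi(\tf)=b'\tr\pi(f)
\end{equation}
for every $\pi$, whenever $f$ is a transfer of $\tf$.

We say that we are in the \emph{unramified case} if $A$ is split, $p>n$, $p\nmid2N$, and we are given a splitting $s$ of $\tG$ over $U_0=\prod\iGL_{n_i}(\mathcal{O}_K)$ such that $\tom$ is trivial on $s(U_0\cap Z_0)$. Then $y^*=s(y^N)$ for diagonal $y\in U_0$, and $\omega$ is unramified.

We consider a parabolic subgroup $P=MR$, with unipotent radical $R$ and opposite $P^-=MR^-$, and a compact open subgroup $U$ with a splitting $s$, of one of the following two kinds.
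\begin{enumerate}
\item[(a)] $P$ is standard, $U$ is a sufficiently small principal congruence subgroup, and $s(x^N)=\tilde x^N$ for $x$ near $1$.
\item[(b)] We are in the unramified case, $P$ is the standard Borel subgroup, and $U$ is the standard Iwahori subgroup.
\end{enumerate}
Let $Y_P$ be the semigroup of those $y\in Z_M$ whose eigenvalues on $\Lie R$ have absolute value less than $1$. Let $e_U$ be the idempotent of $s(U)$, and $\delta_P$ the modulus character. For $y\in Y_P$, let $\phi_y\in\cH(\tG)$ be the element which acts on representations as
\[
 \delta_P(y^N)^{-1/2}\,e_U\,y^*e_U .
\]
On $U\cap R$ and $U\cap R^-$, the splitting $s$ is given by $x^N\mapsto\tilde x^N$, which commutes with conjugation. Moreover, $y^*$ is central in $\widetilde M$. Hence the Iwahori factorization of $U$ gives $\phi_y*\phi_{y'}=\phi_{yy'}$.

\begin{lemma}\label{hecke}
Let $\pi$ be an irreducible representation of $G$. There are constants $b_\chi(\pi)$ such that
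\[
 \Lambda_\pi(\phi_y)=\sum_\chi b_\chi(\pi)\chi(y)\qquad\text{for all }y\in Y_P,
\]
where $\chi$ runs over the central characters of the irreducible subquotients of the Jacquet module $\pi_R$. In case {\rm (b)}, we have $b_\chi(\pi)>0$ if $\chi$ is unramified, and $b_\chi(\pi)=0$ otherwise.
\end{lemma}
\begin{proof}
Put $z=y^N$ and $U_M=U\cap M$. The map
\[
 U\times^{U_M}U_M\to UzU;\quad(x,h)\mapsto xzhx^{-1}
\]
is injective, since $P$ and $P^-$ are the parabolic subgroups contracted and expanded by $zh$. Its Jacobian is the constant $\delta_P(z)^{-1}=[UzU:U]$, so it is bijective. We also have $\Delta(zh)=\delta_P(z)^{-1/2}\Delta_M(h)$. With $\vol(U_M)=1$, it follows that
\[
 \Lambda_\pi(\phi_y)=\int_{U_M}\Delta_M(h)^{-1}\,(\Delta\Theta^\sharp_\pi)\bigl(y^*s(h)\bigr)\,dh .
\]
By Lemma \ref{star}, the sum \eqref{sharp} for $y^*s(h)$ runs over the elements $yg$ with $s(h)=z_gg^*$, where $g^*$ is formed in $M$. These $g$ do not depend on $y$, and they are compact modulo $Z$. Casselman's theorem \cite{Ca} gives
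\[
 \Delta(yg)\Theta_\pi(yg)=\Delta_M(g)\Theta_{\pi_R}(yg)=\Delta_M(g)\sum_\chi\chi(y)\Theta_{\pi_{R,\chi}}(g),
\]
where $\pi_{R,\chi}$ is the generalized eigenspace. This proves the formula.

In case (b), we may take $g\in U_M$ by \eqref{cpt}. Then $g^*=s(g^N)$ and $\tom(z_g)=1$. So $b_\chi(\pi)$ is a positive multiple of $\dim\pi_{R,\chi}\int_{U_M}\chi(g)\,dg$.
\end{proof}

\section{Transfer of orbital integral}\label{Trans}
In this section, we show that transfers exist. The point is that the sign $u(g)$ is locally the transfer factor for automorphic induction.

Let $E/K'$ be a cyclic extension of $p$-adic fields of degree $e$, and let $\xi$ be a character of $K'^\times$ with kernel $\Nr_{E/K'}(E^\times)$. Let $B$ be a central simple $K'$-algebra containing $E$. Let $C$ be the centralizer of $E$ in $B$, of degree $t$ over $E$. For $x\in C^\times$ which is regular in $B^\times$, with centralizer $T$, we put
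\[
 I^\xi(x,\varphi)=\Delta_{B^\times}(x)\int_{T\backslash B^\times}\varphi(h^{-1}xh)\,\xi(\Nrd h)\,dh .
\]
If $e$ is odd, we put $\eta(x)=1$. If $e$ is even, let $\tau$ be the involution in the Galois group, let $E^+$ be its fixed field, and choose $\theta\in E^\times$ with $\tau\theta=-\theta$. We take $\theta$ to be a unit if $E/K'$ is unramified. We put
\[
 \eta(x)=\mathrm{sgn}_{E/E^+}\bigl(\theta^t\Res(P_x,\tau P_x)\bigr).
\]
Here $P_x$ is the reduced characteristic polynomial of $x$ over $E$, $\Res$ is the resultant, and $\mathrm{sgn}_{E/E^+}$ is the quadratic character attached to $E/E^+$.

\begin{proposition}\label{endo}
\begin{enumerate}
\item For $\varphi\in C_c^\infty(B^\times)$, there is $\varphi^C\in C_c^\infty(C^\times)$ such that $I(x,\varphi^C)=\eta(x)I^\xi(x,\varphi)$ for all such $x$ close to $1$.
\item Assume that $B$ is split, $E/K'$ is unramified and $p>et$. Let $\varphi$ and $\varphi^C$ be the characteristic functions of the stabilizers of an $\mathcal{O}_E$-lattice, both of volume $1$. Then the same equality holds for all $x$ regular in $B^\times$.
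\end{enumerate}
\end{proposition}
\begin{proof}
The transfer factor for automorphic induction in \cite{W1} and \cite{HH} is the value of $\xi$ at a constant multiple of $\prod_{0\le a<a'<e}\Res(\sigma^aP_x,\sigma^{a'}P_x)$, where $\sigma$ generates the Galois group. The factors with $a'-a\ne e/2$ form a norm from $E$, up to a fixed sign. The others give $\eta(x)$ up to a constant, since $\xi\circ\Nr_{E^+/K'}=\mathrm{sgn}_{E/E^+}$. In the unramified situation all these constants are $1$. So the second claim is the fundamental lemma of \cite{W1}.

The group $H=\iGL_t(E)$ is endoscopic for $(B^\times,\xi\circ\Nrd)$, and the transfer of functions to $H$ exists by \cite{W2} and \cite{Ng}. If $B$ is split, the transfer factor of \cite{KS} is a constant multiple of the one above by \cite{HI}. We check that this remains true for $x\in C^\times$ in general. Let $H_1$ be the intersection of $H$ with $\mathit{SL}_{et}$, as an algebraic group. We choose an inner twisting of $B$ which is the identity on $E$. It is given by a cochain $u_\sigma$ in $H_1$. The relative transfer factor for two elements $x,x'$ differs from the one for the split form by the pairing of the endoscopic element with the class
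\[
 \bigl((hu_\sigma\sigma(h)^{-1})^{-1},\ h'u_\sigma\sigma(h')^{-1}\bigr)\in H^1\bigl(K',(T_{\mathrm{sc}}\times T'_{\mathrm{sc}})/Z_{\mathrm{sc}}\bigr)
\]
(\cite[(3.4)]{LS}, \cite[\S4.4]{KS}). The conjugating elements $h,h'$ can be taken in $H_1$. The pairing factors through the product map to the abelianization of $H_1$, where the class becomes a coboundary. So the pairing is trivial.

Finally, the orbital integrals of the transferred function on $H$ vanish on the regular classes which do not come from $C^\times$. Hence it matches a function on $C^\times$ by \cite{DKV}.
\end{proof}

Let $g_0\in G$ be semisimple and put $\gamma_0=g_0^N$. The centralizer of $\gamma_0$ in $A$ is a product of simple algebras $B_a$, with centers $K_a$. Let $E_a=K_a(\gamma_{0,a}^{1/N})$, which is cyclic over $K_a$. The algebra $K_a[g_{0,a}]$ is a product of copies of $E_a$, and we embed $E_a$ in it diagonally. We obtain $C_a$ and $\eta_a$ as above. The centralizer $L$ of $g_0$ in $G$ is a Levi subgroup of $\prod_aC_a^\times$. Since $\Nrd\gamma_0$ is an $N$-th power, \eqref{comm} gives
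\begin{equation}\label{xi}
 \epsilon([h,\gamma_0])=\prod_a\xi_a(\Nrd h_a)\qquad\text{for }h\in G_{\gamma_0}=\prod_aB_a^\times ,
\end{equation}
where $\xi_a=\epsilon\bigl((\gamma_{0,a},\,\cdot\,)_{K_a}\bigr)$ has kernel $\Nr_{E_a/K_a}(E_a^\times)$. We write $\xi$ and $\eta$ for the products over $a$.

\begin{lemma}\label{sign}
Let $x$ run over the elements of $L$ with eigenvalues close to $1$ such that $g_0x$ is $N$-regular. Then $\epsilon(u(g_0x))\eta(x)^{-1}$ is constant. In the unramified case, if $g_0$ has finite order prime to $p$, then it equals $1$ for all such topologically unipotent $x$.
\end{lemma}
\begin{proof}
We may assume that $N$ is even. The factors $\{\nu_i,\nu_{i'}\}_K$ of $u$ are constant. We group the pairs of eigenvalues $\{\lambda\alpha,\lambda'\alpha'\}$ of a component of $g_0x$ according to the Galois orbit of the pair $\{\lambda,\lambda'\}$ of eigenvalues of $g_0$. Let $K_0$ be the field of definition of $\{\lambda,\lambda'\}$. The corresponding factor $\mathcal{E}$ of $\mathcal{E}_i$ is a $K_0$-algebra whose dimension does not depend on $x$. Elements of $\mathcal{E}$ close to $1$ are squares.

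If $\lambda+\lambda'\ne0$, the contribution to $u$ is the constant $\{\lambda+\lambda',-\lambda\lambda'\}_{K_0}^{\dim\mathcal{E}}$. If $\lambda'=-\lambda$, then $K_0=K(\lambda^2)$, and the contribution is
\[
 \Bigl\{\prod_{\alpha,\alpha'}\lambda(\alpha-\alpha'),\ \lambda^2\Bigr\}_{K_0}.
\]
This is trivial if $\lambda\in K_0$. The orbits with $\lambda\notin K_0$ correspond to the blocks of $L$ inside those $C_a^\times$ for which $[E_a:K_a]$ is even, and then $K(\lambda)/K_0$ is $E_a/E_a^+$. Let $Q$ be the reduced characteristic polynomial of $x$ in this block. The contribution is $\mathrm{sgn}_{E_a/E_a^+}\bigl(\lambda^{(\deg Q)^2}\Res(Q,\tau Q)\bigr)$.

Now $P_{x_a}$ is the product of these polynomials $Q$. For two different blocks, $\Res(Q,\tau Q')\Res(Q',\tau Q)$ is a norm from $E_a$ to $E_a^+$ up to a fixed sign. This proves the first claim.

In the second situation, $p$ is odd, principal units are squares, and $\lambda+\lambda'$ is a unit unless it is zero. So the same computation applies, and each constant is a quadratic Hilbert symbol of two units. Hence it is trivial.
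\end{proof}

\begin{proposition}\label{transfer}
\begin{enumerate}
\item Every $\tf\in\cH(\tG)$ has a transfer.
\item In the unramified case, let $\tf^0\in\cH(\tG)$ and $f^0\in\cH(G)$ be supported on $\tZ_0s(U_0)$ and $ZU_0$, and equal to $1$ on $s(U_0)$ and $U_0$. Then $f^0$ is a transfer of $\tf^0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We can write $\tf=\int_Z\tf_1(y^*\,\cdot\,)\omega(y)\,dy$, where $\tf_1$ is compactly supported and transforms under $\mu_N$ by $\epsilon^{-1}$. By Lemma \ref{star}, it suffices to show that $\Phi(g)=I(g^*,\tf_1)$ is the orbital integral of an element of $C_c^\infty(G)$. The support of $\Phi$ has relatively compact image in the space of characteristic polynomials. By Harish-Chandra descent and a partition of unity on this space, it suffices to prove the following for each semisimple $g_0$: near $1$, the function $x\mapsto\Phi(g_0x)$ is an orbital integral on $L$.

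An element $x\in L$ close to $1$ is an $N$-th power in $L$. Hence $[g_0,x]=1$ and $(g_0x)^*=u(g_0x)\tilde g_0^N\tilde x^N$. By Harish-Chandra's compactness lemma, the elements $h$ with $\tf_1(h^{-1}\tilde g_0^N\tilde x^Nh)\ne0$ for some $x\in G_{\gamma_0}$ close to $1$ form a relatively compact subset of $G_{\gamma_0}\backslash G$. We take $\beta\in C_c^\infty(G)$ whose integral over each coset in this subset is $1$. On a small invariant neighborhood of $1$ in $G_{\gamma_0}$, we put
\[
 \varphi(x)=\int_G\beta(h)\,\tf_1(h^{-1}\tilde g_0^N\tilde x^Nh)\,dh ,
\]
and we extend $\varphi$ by zero. By \eqref{xi}, $\Phi(g_0x)$ is a constant multiple of $\epsilon(u(g_0x))I^\xi(x,\varphi)$. By Lemma \ref{sign} and Proposition \ref{endo}, this is an orbital integral on $\prod C_a^\times$. Taking the constant term, we see that it is an orbital integral on $L$.

For the second claim, we may assume that $g\in U_0$ by \eqref{cpt} and Lemma \ref{star}. Let $g=g_0x$ be the topological Jordan decomposition. Then $g^*=u(g)s(\gamma_0)\tilde x^N$. By Kazhdan's lemma, $h^{-1}g^Nh\in U_0$ implies $h\in G_{\gamma_0}U_0$. Since $p\nmid N$, a conjugate of $x^N$ lies in $U_0$ if and only if the same conjugate of $x$ does, and $x$ and $x^N$ have the same value of $\Delta_{G_{\gamma_0}}$. We write $\mathbf{1}$ for the characteristic function of the intersection of $U_0$ with each group, and give this intersection volume $1$. By \eqref{xi}, Lemma \ref{sign} and Proposition \ref{endo},
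\[
 I(g^*,\tf^0)=\eta(x)I^\xi(x,\mathbf{1})=I_{\prod C_a^\times}(x,\mathbf{1})=I_L(x,\mathbf{1})=I(g,f^0).
\]
The last two equalities are parabolic descent and Kazhdan's lemma.
\end{proof}

\section{Comparison of trace formulas}\label{Glob}
In this section, we prove the following positivity. It is the only global input.

\begin{proposition}\label{pos}
For each $\pi\in\Asq(G)$, there is $c_\pi\in\bC^\times$ with the following property. Let $U$ be as in {\rm (a)}, and let $\cT\subset\cH(\tG)$ be a set of $s(U)$-bi-invariant functions. Assume that there is a finite subset $\cT_0\subset\cT$ such that, for every irreducible representation $\pi'$ of $G$, the vanishing of $\Lambda_{\pi'}$ on $\cT_0$ implies its vanishing on $\cT$. Then there are finitely many irreducible representations $\tpi_i$ of $\tG$ with non-zero $s(U)$-fixed vectors, and real numbers $a_i>0$, such that
\[
 \Lambda_\pi(\tf)=c_\pi\sum_ia_i\tr\tpi_i(\tf)\qquad\text{for all }\tf\in\cT .
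\]
\end{proposition}

We choose a totally imaginary number field $F\supset\mu_N$ with a place $v_0$ such that $F_{v_0}=K$, and two other finite places $v_1,v_2$. For each $i$, we choose a central division algebra over $F$ which is $A_i$ at $v_0$, is split at $v_1$, and is a division algebra at $v_2$. Let $\mathbf{G}$ be the unit group of their product, and $\mathbf{Z}$ its center. Since $\Br(F)[N]\to\Br(K)[N]$ is surjective, \eqref{HS} gives a class of Kazhdan--Patterson type over $F$ which defines $\tG$ at $v_0$. Let $\tG_{\bA}$ be the resulting cover of $\mathbf{G}(\bA)$, where $\bA=\bA_F$. We regard $\mathbf{G}(F)$ as a subgroup of it. At the complex places the cover is trivial, and $g^*=g^N$. By Hilbert reciprocity,
\begin{equation}\label{prod}
 \prod_vg_v^*=g^N\quad\text{in }\tG_{\bA},\qquad\text{if $g\in\mathbf{G}(F)$ is central or $N$-regular.}
\end{equation}

We define $Z_0(F)$ and $Z_0(\bA)$ by the same formula as $Z_0$. By Kummer theory, for $l\mid N$, an element of a finite extension of $F$ which is an $l$-th power at all places is an $l$-th power. Hence $\mathbf{Z}(F)\cap Z_0(\bA)=Z_0(F)$. The product of $\tZ_0$ and the maximal compact subgroup of $\mathbf{Z}(F_\infty)$ embeds as a closed subgroup of $\widetilde{Z_0(\bA)}/Z_0(F)$. So we can extend $\tom$ to a unitary character $\tom_{\bA}$ of this quotient which is trivial on that compact subgroup. By \eqref{prod}, $\omega_{\bA}(y)=\tom_{\bA}(y^*)$ is trivial on $\mathbf{Z}(F)$. We consider only automorphic representations which transform by $\tom_{\bA}$ and $\omega_{\bA}$. At almost all places we are in the unramified case.

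At infinity we use only spherical functions. The orbital integral of a spherical function is its Abel transform, a function on the real Cartan space $\mathfrak{a}$. The Abel transform is a bijection onto the Weyl invariant smooth functions with compact support modulo the center and the given central behavior \cite{Ga}. Hence each spherical $\tf_\infty$ has a spherical transfer $f_\infty$, and the spherical transforms satisfy
\begin{equation}\label{arch}
 \widehat{f_\infty}(\lambda)=C_\infty\widehat{\tf_\infty}(\lambda/N)\qquad\text{with } C_\infty>0 .
\end{equation}

\begin{lemma}\label{TF}
There is $C>0$ with the following property. Let $\tf=\bigotimes\tf_v$ and $f=\bigotimes f_v$, where $f_v$ is a transfer of $\tf_v$, and $(\tf_v,f_v)=(\tf^0,f^0)$ for almost all $v$. Assume that, at some finite place, $\tf_v$ is supported on regular elements and $f_v$ on $N$-regular elements. Then
\[
 \sum_{\tPi}m(\tPi)\tr\tPi(\tf)=C\sum_\Pi m(\Pi)\tr\Pi(f),
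\]
where the sums are over the automorphic representations of $\tG_{\bA}$ and $\mathbf{G}(\bA)$, with their multiplicities.
\end{lemma}
\begin{proof}
Both automorphic quotients are compact. Let $\mathbf{T}$ run over the conjugacy classes of maximal tori over $F$. The left side equals
\[
 \sum_{\mathbf{T}}|W_{\mathbf{T}}|^{-1}\sum_{\gamma\in\mathbf{T}(F)_{\mathrm{reg}}/Z_0(F)}\ \int_{\mathbf{T}(F)Z_0(\bA)\backslash\mathbf{G}(\bA)}\tf(x^{-1}\gamma x)\,dx .
\]
The integral vanishes unless $\gamma$ commutes with $\mathbf{T}(\bA)$ in the cover. By \eqref{comm}, Kummer theory and Lemma \ref{good}, this means that $\gamma\in Z_0(F)\mathbf{T}(F)^N$. As in \eqref{bij}, we then have $\gamma\equiv g^N$ for a unique $g\in\mathbf{T}(F)/\mathbf{Z}(F)$, and $g$ is $N$-regular. By \eqref{prod} and the product formula for $\Delta$, the integral equals
\[
 \vol\bigl(\mathbf{T}(F)Z_0(\bA)\backslash\mathbf{T}(\bA)\bigr)\prod_vI(g^*_v,\tf_v)
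 =C\vol\bigl(\mathbf{T}(F)\mathbf{Z}(\bA)\backslash\mathbf{T}(\bA)\bigr)\prod_vI(g,f_v),
\]
where $C=\vol(\mathbf{Z}(F)Z_0(\bA)\backslash\mathbf{Z}(\bA))$. Summing, we get $C$ times the geometric side for $f$.
\end{proof}

We use the global Jacquet--Langlands correspondence and strong multiplicity one for $\mathbf{G}$ \cite[Theorem 5.1]{Ba}.

\begin{lemma}\label{globalize}
For $\pi\in\Asq(G)$, there is an automorphic representation $\Pi$ of $\mathbf{G}(\bA)$ such that $\Pi_{v_0}\simeq\pi$, $\Pi_\infty$ is spherical, $\Pi_v$ is generic at the split places, and $\Lambda_{\Pi_v}\ne0$ at all finite places.
\end{lemma}
\begin{proof}
Let $\rho$ be a supercuspidal representation of $\mathbf{G}(F_{v_1})$ with central character $\omega_{v_1}$. Let $f_{v_0}$ and $f_{v_1}$ be pseudo-coefficients of $\pi$ and $\rho$. By weak approximation, there is an $N$-regular $g\in\mathbf{G}(F)$ at which their orbital integrals are non-zero, and such that all components of $g$ and $g^N$ have non-zero reduced trace. By the last condition, neither $g$ nor $g_v^*$ is locally conjugate to a non-trivial central multiple of itself. So at each other place we can choose $f_v$ with $I(g,f_v)\ne0$. We take $f_\infty$ spherical and $f_{v_2}$ supported on regular elements. We take the remaining $f_v$ to be transfers, almost all equal to $f^0$.

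Modulo $\mathbf{Z}(F)$, finitely many classes $g'$ contribute to the trace formula for $f$. After shrinking the support of $f_{v_2}$, we may assume that each of them is conjugate at $v_2$ to $zg$ for some $z\in\mathbf{Z}(F_{v_2})$. Comparing reduced traces gives $z\in\mathbf{Z}(F)$. So only the class of $g$ contributes, and there is $\Pi$ with $\tr\Pi(f)\ne0$.

We have $\Pi_{v_1}\simeq\rho$ if we take $f_{v_1}$ to be a matrix coefficient. Hence the transfer of $\Pi$ to $\prod\iGL_{n_i}$ is cuspidal, and its local components are generic. Its character at $v_0$ does not vanish on the elliptic set. A generic representation with this property is square-integrable. Hence so is $\Pi_{v_0}$, and $\Pi_{v_0}\simeq\pi$. Finally, $\Lambda_{\Pi_v}\ne0$ follows from Lemma \ref{isom} at $v_0,v_1,v_2$, and from \eqref{adj} at the other finite places.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
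We take $\Pi$ as in Lemma \ref{globalize}. Let $S$ be a finite set of finite places, with $v_0\notin S$, such that at every finite place outside $S\cup\{v_0\}$ we are in the unramified case and $\Pi_v$ is unramified. The functions of positive type, that is, the convolutions of a function with its adjoint, span $\cH(\tG_v)$. So for $v\in S$ we can fix $\tf_v$ of positive type with $\Lambda_{\Pi_v}(\tf_v)\ne0$. We put
\[
 c_\pi=\prod_{v\in S}\Lambda_{\Pi_v}(\tf_v)^{-1}.
\]

Let $\mathcal{X}$ be the set of automorphic $\Pi'$, unramified at the finite places outside $S\cup\{v_0\}$, such that $\Pi'_\infty\simeq\Pi_\infty$, $\Lambda_{\Pi'_v}(\tf_v)\ne0$ for $v\in S$, and $\Lambda_{\Pi'_{v_0}}$ does not vanish on $\cT_0$. By Proposition \ref{transfer} and \eqref{adj}, these representations have bounded level. Hence $\mathcal{X}$ is finite. By strong multiplicity one, there is a non-empty finite set $V$ of finite places outside $S\cup\{v_0\}$ such that each $\Pi'\in\mathcal{X}\setminus\{\Pi\}$ differs from $\Pi$ at some place of $V$.

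We apply Lemma \ref{TF} to the function with components $\tf\in\cT$ at $v_0$, $\tf_v$ at $v\in S$, a spherical $\tf_\infty$, a function $\phi_{y_w}$ of kind (b) at each $w\in V$, and $\tf^0$ elsewhere. The support of $\phi_{y_w}$ lies over the elements whose eigenvalues have distinct valuations in each block. This set is open, closed and invariant, and it contains $g^N$ if and only if it contains $g$. So we can choose a transfer supported on it, and the hypothesis of Lemma \ref{TF} holds.

First we vary $\tf_\infty$. Let $\Omega$ be the space of Weyl orbits of those $\lambda\in\mathfrak{a}_\bC^*$ which are conjugate to $-\bar\lambda$, have real part in the convex hull of the orbit of the half sum of positive roots, and are compatible with $\tom_\infty$. It contains the parameter of each spherical $\tPi_\infty$, and $1/N$ times the parameter of each spherical $\Pi'_\infty$. The spherical transforms form a dense subalgebra of $C_0(\Omega)$ by the Stone--Weierstrass theorem. We replace $\tf_\infty$ by its convolution with a fixed spherical function. Then, by \eqref{arch}, both sides become integrals against finite discrete measures on $\Omega$, and these measures must agree. Hence the identity remains true if we keep only the terms in which $\Pi'_\infty\simeq\Pi_\infty$ and $\tPi_\infty$ has the corresponding parameter. Both sums now run over finite sets which do not depend on $\tf\in\cT$ or on the $y_w$. On the right side, this follows from the assumption on $\cT$ and from Lemma \ref{hecke}.

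Next we vary the $y_w$. The operators $\tPi_w(\phi_y)$ form a representation of a commutative semigroup on a space of finite dimension. So $y\mapsto\tr\tPi_w(\phi_y)$ is a sum of multiplicative functions with non-negative multiplicities. On the right side we use Lemma \ref{hecke}. Let $\chi_w$ be a character occurring in the Jacquet module of $\Pi_w$. Distinct non-zero multiplicative functions are linearly independent, so we may compare the coefficients of $\prod_w\chi_w(y_w)$.

On the left, this coefficient has the form $\sum_ia_i\tr\tpi_i(\tf)$ with $a_i\ge0$ independent of $\tf$, since $\tr\tPi_v(\tf_v)\ge0$ for $v\in S$. On the right, a contributing $\Pi'_w$ is a subquotient of $\Ind\chi_w$. This representation is irreducible, because $\Pi_w$ is generic and unramified. So $\Pi'_w\simeq\Pi_w$ for all $w\in V$. It follows that $\Pi'\in\mathcal{X}$, and hence that $\Pi'=\Pi$. Therefore the coefficient on the right is a positive multiple of $c_\pi^{-1}\Lambda_\pi(\tf)$, and the proposition follows.
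\end{proof}

\section{Correspondence for discrete series}\label{Disc}
In this section, we prove the main theorem.

\begin{lemma}\label{expand}
Let $\pi\in\Asq(G)$. Then $\langle\Theta_\pi^\sharp,\Theta_{\tpi}\rangle\in c_\pi\mathbb{R}_{\ge0}$ for all $\tpi\in\Asq(\tG)$, and
\[
 \Lambda_\pi(\tf)=\sum_{\tpi\in\Asq(\tG)}\langle\Theta_\pi^\sharp,\Theta_{\tpi}\rangle\tr\tpi(\tf)\qquad\text{for all }\tf\in\cH(\tG).
\]
\end{lemma}
\begin{proof}
Fix $\tf$. By (H1), we can take a finite set $\Sigma\subset\Asq(\tG)$ containing all $\tpi$ with $\tr\tpi(\tf)\ne0$, and containing any prescribed $\tpi$. We take $U$ so small that $\tf$ and the $\tf_{\tpi}$ for $\tpi\in\Sigma$ are $s(U)$-bi-invariant. For each standard maximal parabolic subgroup $P$, we fix $y_P\in Y_P$. Let $\cT$ consist of $\tf$, these pseudo-coefficients, and the functions $\phi_{y_P^l}$ for all $P$ and all $l\ge1$.

A Jacquet module of an irreducible representation $\pi'$ has length at most $n!$. By Lemma \ref{hecke}, if $\Lambda_{\pi'}(\phi_{y_P^l})$ vanishes for $l\le n!$, then it vanishes for all $l$. So Proposition \ref{pos} applies, and we get pairwise distinct $\tpi_i$ and $a_i>0$. In particular,
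\[
 c_\pi\sum_ia_i\tr\bigl(\tpi_i(\phi_{y_P})^l\bigr)=\sum_\chi b_\chi(\pi)\chi(y_P)^l\qquad\text{for all }l\ge1 .
\]
We have $|\chi(y_P)|<1$ by Casselman's criterion for $\pi$. Since the $a_i$ are positive, no eigenvalue can cancel on the left. Hence each $\tpi_i(\phi_{y_P})$ has spectral radius less than $1$.

This is Casselman's criterion for $\tpi_i$. Indeed, modulo $Z_0$ and a compact subgroup, the dominant elements of the minimal Levi subgroup are of the form $a=a_0\prod_Py_P^{Nl_P}$, with $a_0$ dominant and in a finite set, and $l_P\ge0$. The operators $e_U\tilde ae_U$ are multiplicative on dominant elements. So the matrix coefficients of $s(U)$-fixed vectors at $\tilde a$ are $O\bigl(\delta_{P_0}(a)^{1/2}\varrho^{\sum l_P}\bigr)$ for some $\varrho<1$, where $P_0$ is the minimal parabolic subgroup. By the Cartan decomposition, $\tpi_i\in\Asq(\tG)$.

For $\tpi\in\Sigma$, (H2) gives $\Lambda_\pi(\tf_{\tpi})=\langle\Theta_\pi^\sharp,\Theta_{\tpi}\rangle$. By (H2) again, this number is $c_\pi a_i$ if $\tpi=\tpi_i$, and is zero if $\tpi$ is not among the $\tpi_i$. Evaluating the identity of Proposition \ref{pos} at $\tf$, we obtain both claims.
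\end{proof}

\begin{theorem}\label{main}
There is a unique bijection $\Asq(G)\to\Asq(\tG)$, $\pi\mapsto\tpi$, such that
\[
 \Delta(g^N)\Theta_{\tpi}(g^*)=b\,\Delta(g)\Theta_\pi(g)
\]
for all elliptic $N$-regular $g$. It satisfies $\Theta_{\tpi}=\Theta_\pi^\sharp$ on the whole regular set, and
\[
 \deg\tpi=N^kd^{-1}|d|^{1/2}|N|^{-(\dim A)/2}\deg\pi .
\]
The characters of $\Asq(\tG)$ form an orthonormal basis of $L^2_{\mathrm{ell}}(\tG)$.
\end{theorem}
\begin{proof}
By Lemma \ref{isom}, the functions $\Theta_\pi^\sharp$ for $\pi\in\Asq(G)$ form an orthonormal basis of $L^2_{\mathrm{ell}}(\tG)$. Put $a(\pi,\tpi)=\langle\Theta_\pi^\sharp,\Theta_{\tpi}\rangle$. The series $\sum_{\tpi}a(\pi,\tpi)\Theta_{\tpi}$ converges in $L^2_{\mathrm{ell}}(\tG)$ by (H1). Its sum is $\Theta^\sharp_\pi$, by Lemma \ref{expand} for functions supported on the elliptic regular set. Hence, for $\pi\ne\pi'$,
\[
 \sum_{\tpi}a(\pi,\tpi)\overline{a(\pi',\tpi)}=0 .
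\]
All terms lie in $c_\pi\overline{c_{\pi'}}\,\mathbb{R}_{\ge0}$, so all of them vanish. Thus the expansion of each $\Theta_{\tpi}$ in the basis $\{\Theta_\pi^\sharp\}$ has exactly one term. Distinct $\tpi$ give distinct $\pi$ by (H1), and every $\pi$ occurs since $\Theta_\pi^\sharp\ne0$. We obtain a bijection $\pi\mapsto\tpi$. By Lemma \ref{expand}, we have $\Theta_\pi^\sharp=a\,\Theta_{\tpi}$ on the whole regular set, where $a=a(\pi,\tpi)$ has absolute value $1$.

Let $g=\exp X$, with $X$ elliptic regular and small. Then $u(g)=1$, because $\{2,-1\}=1$. So $g^*=s(\exp NX)$, where $s$ is the section in (a), which commutes with conjugation. We obtain
\[
 a\,\Theta_{\tpi}\bigl(s(\exp NX)\bigr)=b\,|N|^{-(\dim A-n)/2}\,\Theta_\pi(\exp X).
\]
By (H2), the complex conjugates of both characters are orbital integrals on $\Lie G$ of pseudo-coefficients. In the Shalika germ expansion of such an integral, the term of degree $0$ is the value of the function at the origin times a non-zero constant, which is the same for all elliptic $X$ \cite{HC}. The other terms have negative degree. Hence
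\[
 \bar a\deg\tpi=b\,|N|^{-(\dim A-n)/2}\deg\pi .
\]
It follows that $a>0$, so $a=1$. The uniqueness is clear from (H1).
\end{proof}

\section{Description of LJLC}\label{Des}
In this section, we take $G=\iGL_m(D)$ and $n=mr$. We allow any genuine character $\tom$ of $\tZ_0$. By \eqref{zeta}, the characters $\omega(y)=\tom(y^*)$ of $K^\times$ which arise are exactly those equal to $\epsilon^{m\kappa}$ on $\mu_N$.

By \cite{DKV} and the Langlands classification, the irreducible representations of $G$ correspond to the multisets $\{\sigma_1,\dots,\sigma_l\}$, where $\sigma_i$ is an essentially square-integrable representation of $\iGL_{m_i}(D)$ and $\sum m_i=m$. We say that a representation is \emph{of type $\kappa$} if the central character of each $\sigma_i$ equals $\epsilon^{m_i\kappa}$ on $\mu_N$.

\begin{theorem}\label{all}
\begin{enumerate}
\item A representation of $\tG$ induced from a genuine discrete series representation of a Levi subgroup is irreducible.
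\item There is a canonical bijection $\pi\mapsto\tpi$ from the irreducible representations of $G$ of type $\kappa$ with central character $\omega$ onto the irreducible representations of $\tG$ on which $\tZ_0$ acts by $\tom$. It extends the bijection of Theorem \ref{main} and preserves temperedness in both directions. If $\pi$ is tempered, then $\Theta_{\tpi}=\Theta_\pi^\sharp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M=\prod_{i=1}^l\iGL_{m_i}(D)$. The analogue of $\tZ_0$ for $M$ is $\tZ_0Z_M^*$. By Lemma \ref{good}, an element $y\in Z_M$ satisfies $y^*\in\tZ_0$ if and only if $y\in Z\mu_N^l$. By \eqref{zeta}, the extensions of $\tom$ to $\tZ_0Z_M^*$ therefore correspond bijectively to the characters of $Z_M$ which extend $\omega$ and equal $\prod_i\epsilon^{m_i\kappa}$ on $\mu_N^l$. We apply Theorem \ref{main} to $M$ and all these extensions. We extend it by letting $\sigma\otimes\nu^N$ correspond to $\tilde\sigma\otimes\nu$ for positive characters $\nu$. We get a bijection $\sigma\mapsto\tilde\sigma$ from the essentially square-integrable $\sigma=\bigotimes\sigma_i$ with these central characters onto the essentially square-integrable representations of $\widetilde M$ which transform by $\tom$. It commutes with conjugation by $G$, by uniqueness.

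Let $\sigma$ be unitary. We may assume that isomorphic $\sigma_i$ are adjacent. The stabilizer of $\tilde\sigma$ in $N_G(M)/M$ is that of $\sigma$, so it is generated by transpositions $w$ of adjacent blocks. Let $M_w$ be the Levi subgroup obtained by merging the two blocks. By (H2), the character of a constituent of $\Ind_{\widetilde M}^{\widetilde M_w}\tilde\sigma$ is orthogonal to the discrete series of $\widetilde M_w$. So it vanishes on the elliptic set, by the last assertion of Theorem \ref{main}. By (H3), this induced representation is irreducible. Hence the intertwining operator attached to $w$ is a scalar, and the first claim follows from (H3).

By the first claim and the Langlands classification for covers \cite{BJ}, the irreducible representations of $\tG$ correspond to the conjugacy classes of pairs $(M,\tilde\sigma)$. This gives the bijection.

For the character relation, we use the formula for induced characters on $G$ and on $\tG$. Each class modulo $Z_M$ in the sum \eqref{sharp} for $M$ contains exactly $[Z\mu_N^l:Z]=N^{l-1}$ classes modulo $Z$ which occur in the sum for $G$, and they give equal terms. The constant $b$ for $M$ is $N^{l-1}$ times the one for $G$. Hence $\Theta_{\tilde\sigma}=\Theta_\sigma^\sharp$ implies $\Theta_{\Ind\tilde\sigma}=\Theta^\sharp_{\Ind\sigma}$.
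\end{proof}

Combining this with the LJLC for $G$ and the local Langlands correspondence for $\iGL_n(K)$ (\cite{HT}, \cite{He}), we obtain the following parametrization.

\begin{corollary}\label{LLC}
The irreducible representations of $\tG$ on which $\tZ_0$ acts by $\tom$ are in bijection with the $n$-dimensional Frobenius semisimple Weil--Deligne representations of determinant $\omega$ in which each indecomposable summand has dimension $m_ir$ for some $m_i$, and has determinant equal to $\epsilon^{m_i\kappa}$ on $\mu_N$.
\end{corollary}

Consider an indecomposable parameter of dimension $n$ whose determinant is $\epsilon^a$ on $\mu_N$. By Proposition \ref{kappa}, a character twist of it occurs for $\tG$ if and only if $a\equiv mj$ modulo $\gcd(N,n)$. So every such parameter occurs, up to a twist, on some inner form. This agrees with the expectation of \cite{SZ}. We do not compare our normalization with the $L$-group used there.

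Let $\tG'$ be a Kazhdan--Patterson cover of $G'=\iGL_n(K)$ with the same $N$ and $c$. We mark the objects attached to it by a prime. For a character $\chi$ of $K^\times$, we consider the relation
\begin{equation}\label{JLrel}
 \Theta_{\tpi}(g^*)=(-1)^{n-m}\chi(\Nrd g)\,\Theta_{\tpi'}(g'^*)
\end{equation}
for all elliptic $N$-regular $g\in G$ and $g'\in G'$ with the same characteristic polynomial.

\begin{corollary}\label{JL}
\begin{enumerate}
\item Assume that $\gcd(N,n)$ divides $m$. Then there is a unitary character $\chi$ such that every unitary $\tom$ admits some $\tom'$ with $\omega=\chi^n\omega'$. For every such pair, there is a unique bijection $\tpi\mapsto\tpi'$ satisfying \eqref{JLrel} between the discrete series of $\tG$ and of $\tG'$ which transform by $\tom$ and $\tom'$.
\item Assume that $\gcd(N,n)$ does not divide $m$. Then \eqref{JLrel} fails for every $\chi$ and every pair of genuine discrete series representations $\tpi$ and $\tpi'$.
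\end{enumerate}
\end{corollary}
\begin{proof}
There is a character $\chi$ with
\begin{equation}\label{chi}
 \chi^n|_{\mu_N}=\epsilon^{m\kappa-n\kappa'}
\end{equation}
if and only if $\gcd(N,n)$ divides $m\kappa$. Let $\ell$ be a prime factor of $\gcd(N,n)$. If $\ell\mid r$, then $\ell\nmid\kappa$ by Proposition \ref{kappa}. If $\ell\nmid r$, then the $\ell$-part of $n$ divides $m$. So the condition is equivalent to $\gcd(N,n)\mid m$.

If it holds, we take a unitary $\chi$ satisfying \eqref{chi}. We then compose the bijections of Theorem \ref{main} for $G$ and $G'$ with $\pi\mapsto\mathrm{JL}(\pi)\otimes(\chi^{-1}\circ\det)$. The constant $b$ is the same for $G$ and $G'$, so \eqref{JLrel} holds.

Conversely, assume \eqref{JLrel}. Its left side is not identically zero. Replacing $g$ by $\zeta g$ for $\zeta\in\mu_N$, and using Lemma \ref{star} and \eqref{zeta}, we obtain \eqref{chi}.
\end{proof}

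\begin{remark}
Theorem \ref{main} turns character formulas for $G$ into character formulas for $\tG$. For example, let $p\nmid N$, and let $\pi=\pi_{D,m,\eta}$ be a simple supercuspidal representation of type $\kappa$, in the notation of \cite{IT}. The formula in \cite[\S2]{IT} gives
\[
 \Theta_{\tpi}\bigl((1+\varphi_{\zeta\lambda})^*\bigr)=(-1)^{n-m}\frac{N}{d}\,K_{n,\bar\lambda}(\psi),
\]
where $K_{n,\bar\lambda}(\psi)$ is a generalized Kloosterman sum.
\end{remark}

\end{document}
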